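\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\usepackage[round,comma]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\hE}{\widehat{E}}

\begin{document}
\title[Choices Reveal a Subjective Causal Model]{A Short Proof that Choices Reveal\\ a Subjective Causal Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An agent forecasts the results of her actions by fitting a perfect directed acyclic graph to data. Ellis and Thysen showed that two such graphs generate the same choices exactly when they share the outcome, the confounders, and the minimal active paths. We give a short, elementary proof. Perfection puts the ancestors of the outcome in a line, so the forecast is a product of conditional expectations, and the minimal active paths determine the factors that do not cancel. Conversely, two explicit families of datasets show that each minimal active path of one graph contains a minimal active path of the other.
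\end{abstract}
\maketitle

\section{Introduction}

Two people who read the same data may act differently because they disagree about what causes what. Only some of these disagreements show up in their choices. \citet{ET}, henceforth ET, determine which ones for a decision maker (DM) who fits a directed acyclic graph (DAG) to her data. Their identification theorem (their Theorem 1) concerns perfect DAGs, those in which any two direct causes of a variable are linked. It says that choices reveal three things and nothing more: the outcome, the confounders, and the paths without shortcuts from the action or a confounder to the outcome. This paper gives a simpler proof of that theorem in its full generality.

For an example, take a retailer deciding whether to advertise. She thinks that advertising raises footfall, and that footfall affects revenue both directly and through queues. She also thinks that a rival's price affects all of these variables, including her past advertising. Her view of queues is invisible to us, since it averages out of her forecast. Her view that the rival's price drove past advertising, rather than responded to it, is visible, since it leads her to control for that price.

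Our proof that the three features determine choice starts from one observation. In a perfect DAG, the ancestors of the outcome lie in a line, and each is a direct cause of an unbroken run of its successors. The DM therefore forecasts by moving along the line, adding one variable at a time and forgetting those she no longer needs. Her forecast is a product of conditional expectations. The law of iterated expectations cancels some factors, and the remaining ones correspond to the minimal sets that block all of the paths in the theorem.

For the converse, we compare two DAGs that generate the same choices. Given one of the relevant paths in the first, we write down a dataset in which the DM's choice turns on the sign of the correlation along each edge of that path. The second DAG must then link the same pairs. A Markov chain shows that the path also contains the action or a confounder of the second DAG. So each path of one DAG contains a path of the other, and minimality makes them equal.

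\subsection*{Related literature}

The model and the theorem are due to ET, who build on \citet{Pearl1995} and \citet{Spiegler2016}; \citet{ABT} survey the area. The only proof we know is ET's, and we refer to its May 2024 version. It has thirteen lemmas. It prunes a junction tree of maximal cliques, invokes the equivalence theorem of \citet{VP}, and classifies the edges that cannot be reversed. It then defines behavioral notions of separation and adjacency for paths from the action, and a further set of notions for confounders and their paths. Our proof has five short lemmas and needs none of these tools. We do take three ideas from ET: organizing the forecast around minimal separating sets, coarsening each variable to two values, and using a Markov chain along a path as a dataset.

Other ingredients also have precedents. \citet{ES} and \citet{ESW} use junction trees to reduce a perfect DAG to a chain, and \citet{ST} study which of its nodes matter for the perceived effect of an action. That perfect DAGs preserve marginals, a case of which appears in the proof of Lemma \ref{lem:forecast}, is known from \citet{Spiegler2017}. The cancellation in that lemma is a form of collapsibility \citep{AE}. The property in Lemma \ref{lem:order} is the vertex ordering that characterizes interval graphs \citep{RP,Olariu}, and the directed path through all ancestors that it yields is an instance of a result of \citet{BHP} on in-tournaments. Lemma \ref{lem:chain} rests on the familiar fact that adjusting for a variable on a chain blocks it \citep{Pearl1995}. The distributions in Lemma \ref{lem:pairs} have the form studied by \citet{Bahadur}. We prove everything that we use.

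\section{Model}

\subsection{Primitives}
Variables are indexed by $N=\{0,1,\dots,n\}$. The action $X_0$ takes values in a set $\mathcal X_0$ with at least two elements. For $i\ge1$, $X_i$ takes values in a finite set $\mathcal X_i\subset\mathbb R$ with at least two elements. A \emph{dataset} $q$ is a distribution of $(X_0,\dots,X_n)$ whose support is $S_q\times\prod_{i\ge 1}\mathcal X_i$ for a finite set of actions $S_q$. A \emph{random choice rule} $\rho$ assigns to each dataset a distribution $\rho(\cdot,q)$ on $S_q$.

For $A\subseteq N$, we write $X_A=(X_i)_{i\in A}$, and $E_Af$ for the conditional expectation of $f$ given $X_A$ under the dataset at hand. Thus $E_AE_B=E_A$ when $A\subseteq B$.

\subsection{Causal Graphs}
Let $R$ be a DAG on $N$. We write $iRj$ for an edge from $i$ to $j$, and $R(j)$ for the set of parents of $j$. Two nodes are \emph{adjacent} if an edge joins them in either direction. The DAG is \emph{perfect} if any two parents of a node are adjacent. Given $q$, it predicts that action $a\in S_q$ leads to the distribution
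\begin{equation}\label{eq:do}
q_R(x_1,\dots,x_n\mid do(a))=\prod_{i=1}^n q(x_i\mid x_{R(i)}),\qquad\text{where }x_0=a.
\end{equation}
We write $\hE_a$ for expectation under this distribution, with $X_0=a$.

\subsection{Subjective Causality Representation}
The DM cares about one variable, the \emph{outcome} $y\neq0$, which ET denote by $n^*$.

\begin{defn}
The triple $(R,u,y)$ is a \emph{subjective causality representation (SCR)} of $\rho$ if $R$ is a perfect DAG in which $0$ is an ancestor of $y$, $u$ is strictly increasing, and for every dataset $q$,
\[
\operatorname*{arg\,max}_{a\in S_q}\rho(a,q)=\operatorname*{arg\,max}_{a\in S_q}\hE_a\,u(X_y).
\]
\end{defn}

\subsection{Running Example}
For the retailer, let $0$ be advertising, $1$ the rival's price, $2$ footfall, $3$ queues, and $y=4$ revenue. Her DAG is given by
\[
R(1)=\emptyset,\quad R(0)=\{1\},\quad R(2)=\{0,1\},\quad R(3)=\{1,2\},\quad R(4)=\{1,2,3\}.
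\]

\section{Revealing the Subjective Causal Model}

Let $V$ consist of $y$ and its ancestors. A \emph{confounder} is a parent of $0$ that shares a child in $V$ with $0$. Let $C$ be the set of confounders. A sequence $(i_0,\dots,i_m)$ is a \emph{minimal active path (MAP)} if $i_jRi_k$ holds exactly when $k=j+1$, and none of $i_1,\dots,i_m$ lies in $C\cup\{0\}$. From now on, ``MAP'' always means one that starts in $C\cup\{0\}$ and ends at $y$. In the example, $C=\{1\}$ and the MAPs are $(0,2,4)$ and $(1,4)$.

\begin{thm}[Ellis and Thysen]\label{thm:main}
Suppose that $(R,u,y)$ is an SCR of $\rho$, and let $R'$ be any perfect DAG. Then $(R',u,y')$ is an SCR of $\rho$ if and only if $y'=y$ and the two DAGs have the same confounders and the same MAPs.
\end{thm}

The next two subsections state the lemmas behind the two directions. In each lemma, $R$ is perfect and $0$ is an ancestor of $y$. Proofs are in the appendix.

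\subsection{Implications of Perfection}
Fix a linear order $\prec$ on $V$ in which every edge points forward. Its last node is $y$.

\begin{lemma}\label{lem:order}
If $i\prec j\prec k$ in $V$ and $iRk$, then $iRj$.
\end{lemma}

List $V$ as $v_{-L}\prec\dots\prec v_0\prec\dots\prec v_T$, where $v_0=0$ and $v_T=y$. Define the \emph{frontiers}
\[
F_t=R(v_{t+1})\quad\text{for }t<T,\qquad F_T=\{y\}.
\]
By Lemma \ref{lem:order}, $F_t$ holds all that the DM needs to remember once she has reached $v_t$. Let $A_0,\dots,A_M$ be the $\subseteq$-minimal sets among $F_0,\dots,F_T$, in order of appearance.

\begin{lemma}\label{lem:forecast}
For every dataset $q$, action $a\in S_q$, and function $f$ of $X_y$,
\begin{equation}\label{eq:forecast}
\hE_a f=\sum_{x_C}q(x_C)\,\bigl(E_{F_0}E_{F_1}\cdots E_{F_T}f\bigr)(a,x_C).
\end{equation}
Moreover, $E_{F_0}E_{F_1}\cdots E_{F_T}=E_{A_0}E_{A_1}\cdots E_{A_M}$.
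\end{lemma}

When $C$ is empty, the sum has a single term with weight one. Sufficiency follows once we show that the MAPs determine the list $A_0,\dots,A_M$. In the example, $F_0,\dots,F_3$ are $\{0,1\}$, $\{1,2\}$, $\{1,2,3\}$, and $\{4\}$. The third cancels, taking queues with it. The other three are the minimal sets that meet both MAPs.

\subsection{Identification}
It is enough to use two actions $a,b$ and two-valued variables. Let $Z_0$ be $1$ for $a$ and $-1$ for $b$. For $i\ge1$, let $Z_i$ be $1$ if $X_i=\max\mathcal X_i$ and $-1$ otherwise. A full-support distribution $p$ on $\{-1,1\}^N$ defines a dataset $q$: draw $Z$ from $p$, and then draw each $X_i$, independently and uniformly, from the values consistent with $Z_i$. Treating $p$ as a dataset in its own right, let
\[
D_R(p)=\hE_{1}Z_y-\hE_{-1}Z_y.
\]
Since $q(x_i\mid x_{R(i)})=p(z_i\mid z_{R(i)})\,q(x_i\mid z_i)$ and $u$ is strictly increasing, the predicted utility of $a$ minus that of $b$ is a positive multiple of $D_R(p)$. Hence, if $(R,u,y)$ is an SCR of $\rho$,
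\begin{equation}\label{eq:sign}
\operatorname{sign}\bigl(\rho(a,q)-\rho(b,q)\bigr)=\operatorname{sign}D_R(p).
\end{equation}

A \emph{route} is a sequence of distinct nodes of $V$ that ends at $y$ and in which consecutive nodes are adjacent. Unlike a MAP, it may have shortcuts and may run against the edges. For a route $\pi=(i_0,\dots,i_r)$ with $i_0=0$, and for $\theta\in\mathbb R^r$ with $\sum_h|\theta_h|<1$, define the distributions
\[
p^\pi(z)=2^{-n-1}\prod_{h=1}^r\Bigl(1+\tfrac12z_{i_{h-1}}z_{i_h}\Bigr),\qquad
p^\pi_\theta(z)=2^{-n-1}\Bigl(1+\sum_{h=1}^r\theta_hz_{i_{h-1}}z_{i_h}\Bigr).
\]
The first is a Markov chain along $\pi$, and it detects confounders.

\begin{lemma}\label{lem:chain}
For any route $\pi$ from $0$, $D_R(p^\pi)=0$ if and only if $\pi$ meets $C$.
\end{lemma}

In the second, only consecutive nodes of $\pi$ are correlated. It detects edges.

\begin{lemma}\label{lem:pairs}
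Let $P$ be a MAP.
\begin{enumerate}[(i)]
\item If $P$ starts at $0$, then $D_R(p^\pi_\theta)=2\theta_1\cdots\theta_r$ for $\pi=P$.
\item If $P$ starts at a confounder, then some route $\pi$ consists of an initial segment $(i_0,\dots,i_{s-1})$ of a MAP from $0$, followed by $P$, and satisfies
\[
D_R(p^\pi_\theta)=-\frac{2\theta_1\cdots\theta_r}{1-\theta_s^2}.
\]
\end{enumerate}
\end{lemma}

We call $\pi$ the \emph{test route} of $P$. In the example, the test route of $(1,4)$ is $(0,2,1,4)$. Revenue is correlated with the rival's price but not with footfall. Because price and footfall are correlated, a regression of revenue on both still gives footfall a nonzero coefficient, and so the retailer believes that advertising matters. Reversing any one of the three correlations reverses her choice.

\section{Discussion}

The proof gives slightly more than Theorem \ref{thm:main} states. Sufficiency yields equal predicted distributions of the outcome. Necessity allows the two representations to have different utility functions. It also uses only finitely many datasets, namely $p^\pi$ and $p^\pi_\theta$ with each $\theta_h=\pm1/(2r)$.

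ET's longer argument has by-products that ours does not, such as behavioral definitions of separation and adjacency. They use these in their second theorem, which axiomatizes choice when the DM's own behavior generates her data. We do not treat that result.

\appendix
\section{Proofs}

\subsection{Preliminary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:order}]
We use downward induction on the middle node $j$. Since $j\neq y$, it has a child $k'\in V$. Let $l$ be the earlier of $k$ and $k'$, so that $j\prec l$. Either $l=k$, or the induction hypothesis applies to $i\prec l\prec k$; in both cases $iRl$. Likewise, either $l=k'$ or the hypothesis applies to $j\prec l\prec k'$, so $jRl$. By perfection, $i$ and $j$ are adjacent, and so $iRj$.
\end{proof}

For $t<T$, Lemma \ref{lem:order} gives
\begin{equation}\label{eq:frontier}
F_t=\{i\preceq v_t:\ i\text{ has a child }k\in V\text{ with }k\succ v_t\}.
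\end{equation}
Three facts follow.
\begin{enumerate}
\item[(F1)] $v_t$ is the last node of $F_t$.
\item[(F2)] If $s\le t$, $i\in F_t$, and $i\preceq v_s$, then $i\in F_s$. In particular, $F_t\subseteq F_{t-1}\cup\{v_t\}$, where $F_{-L-1}=\emptyset$.
\item[(F3)] $F_0=C\cup\{0\}$.
\end{enumerate}
The first two are immediate from \eqref{eq:frontier} and $F_T=\{y\}$. For the third, a confounder precedes $0$ and has a child in $V$ after $0$, so it lies in $F_0$. Conversely, any $i\in F_0\setminus\{0\}$ shares the child $v_1$ with $0$, and $iR0$ by Lemma \ref{lem:order}.

\begin{lemma}\label{lem:routes}
\leavevmode
\begin{enumerate}[(i)]
\item A route that starts at a node $\preceq v_t$ meets $F_t$.
\item A route that meets $F_0$ has a MAP as a subsequence. In particular, every node of $F_0$ starts a MAP.
\item A set meets every MAP if and only if it contains $F_t$ for some $t\ge0$.
\end{enumerate}
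\end{lemma}

\begin{proof}
(i) This is clear for $t=T$. For $t<T$, the route steps at some point from a node $i\preceq v_t$ to a node $k\succ v_t$. Then $iRk$, so $i\in F_t$ by \eqref{eq:frontier}.

(ii) Let $(i_0,\dots,i_m)$ be a shortest subsequence that is a route starting in $F_0$. Then no later node lies in $F_0$, and only consecutive nodes are adjacent. By (i) applied to $(i_1,\dots,i_m)$, we have $i_1\succ0$, so $i_0Ri_1$. If $i_{h-1}Ri_h$, then $i_{h+1}Ri_h$ would violate perfection, so $i_hRi_{h+1}$. Hence the subsequence is a MAP. For the last claim, take $i\in F_0$. By (F1), $(i,v_1,\dots,v_T)$ is a route, and $i$ is its only node in $F_0$.

(iii) Every MAP meets $F_t$ for each $t\ge0$ by (i). Suppose that $B$ contains none of these sets. Then $y\notin B$, and each $v_t$ with $t\ge1$ has a parent outside $B$. Starting from $y$, keep moving to a parent outside $B$ until reaching a node $\preceq0$. Read in reverse, this is a route that avoids $B$. By (i) and (ii), it contains a MAP.
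\end{proof}

\subsection{Sufficiency for Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:forecast}]
Under \eqref{eq:do}, the variables in $V$ can be drawn in the order $\prec$, with $X_0=a$ and with each other $X_{v_t}$ drawn from $q(\cdot\mid x_{F_{t-1}})$. So by (F2),
\[
\hE_a\,g=\hE_a\,E_{F_{t-1}}g\qquad\text{for }t\ne0\text{ and any function }g\text{ of }X_{F_t}.
\]
Using this for $t=T,\dots,1$ gives $\hE_af=\hE_a\,E_{F_0}\cdots E_{F_T}f$, and the integrand is a function of $(X_0,X_C)$ by (F3). Now let $g$ be any function of $X_C$, noting that $C\subseteq F_{-1}$. Using the display for $t=-1,\dots,-L$ gives $\hE_ag=E_\emptyset g$. So $X_C$ has the same distribution as in the data, which proves \eqref{eq:forecast}.

Each of the sets $F_0,\dots,F_T$, say $F_t$, contains a minimal one, say $F_s$. By (F1), $s\le t$. By (F1) and (F2), $F_s$ is strictly contained in each of $F_{s+1},\dots,F_t$, so it is the last minimal set up to position $t$. The list therefore splits into blocks, each led by a minimal set that is contained in all other members of the block. By iterated expectations, the product over a block equals its first factor.
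\end{proof}

Suppose that $y'=y$ and that $R$ and $R'$ have the same confounders and MAPs. One of these MAPs starts at $0$, so $0$ is an ancestor of $y$ in $R'$ and the lemmas apply to both DAGs. By Lemma \ref{lem:routes}(iii), $A_0,\dots,A_M$ are exactly the minimal sets that meet every MAP. The two DAGs thus have the same such sets.

They also list them in the same order. Let $A=F_s$ come before $B=F_t$ in the list for $R$. Any MAP is $\prec$-increasing and meets $A$, so its first node in $A\cup B$ is $\preceq v_s$. By (F2), that node lies in $A$. If $B$ came before $A$ in the list for $R'$, the same node would lie in $B$. Then $A\cap B$ would meet every MAP, contrary to minimality.

By Lemma \ref{lem:forecast}, the two DAGs predict the same distribution of $X_y$ for every dataset and action. Hence $(R',u,y)$ is an SCR of $\rho$. \qed

\subsection{Necessity for Theorem \ref{thm:main}}

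In the next two proofs, $Y_h$ stands for $Z_{i_h}$, where $\pi=(i_0,\dots,i_r)$.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
Under $p^\pi$, the variables off $\pi$ are independent of $(Y_0,\dots,Y_r)$, and the mean of $Y_h$ given $Y_0,\dots,Y_{h-1}$ is $Y_{h-1}/2$. For $t\ge0$, let $h(t)$ be the last position at which $\pi$ meets $F_t$, which exists by Lemma \ref{lem:routes}(i). For $t\ge1$, applying that lemma to the part of $\pi$ from position $h(t-1)$ on gives $h(t-1)\le h(t)$. Hence $E_{F_{t-1}}Y_{h(t)}=2^{h(t-1)-h(t)}Y_{h(t-1)}$. Since $h(T)=r$,
\[
E_{F_0}\cdots E_{F_T}Z_y=2^{h(0)-r}\,Y_{h(0)}.
\]
By \eqref{eq:forecast}, $D_R(p^\pi)$ is zero if $i_{h(0)}\in C$ and positive if $i_{h(0)}=0$. By (F3), the first case occurs exactly when $\pi$ meets $C$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
The marginal of $p^\pi_\theta$ on a set $A$ retains only the terms whose two nodes both lie in $A$. So for $i_h\notin A$,
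\begin{equation}\label{eq:cond}
E_AY_h=\frac{\theta_hY_{h-1}\mathbf 1[i_{h-1}\in A]+\theta_{h+1}Y_{h+1}\mathbf 1[i_{h+1}\in A]}{1+\sum_{l:\ i_{l-1},i_l\in A}\theta_lY_{l-1}Y_l},
\end{equation}
where the second term of the numerator is absent if $h=r$. Fix an action $z_0=\pm1$ and let $\mu_h=\hE_{z_0}Y_h$. Then $\mu_0=z_0$. For $h\ge1$, \eqref{eq:do} gives $\mu_h=\hE_{z_0}g_h$, where $g_h=E_{R(i_h)}Y_h$.

(i) The only parent of $i_h$ on $\pi$ is $i_{h-1}$. So $g_h=\theta_hY_{h-1}$ and $\mu_r=\theta_1\cdots\theta_rz_0$.

(ii) Write $P=(c,w,\dots)$. Only its first node lies in $F_0$, so $w\succ0$ by Lemma \ref{lem:routes}(i). Hence $R(w)=F_t$ for some $t\ge0$. Take a MAP from $0$. It meets $R(w)$; let $j$ be its first node in that set. Let $\pi$ follow this MAP up to $j$ and then follow $P$, so that $(i_{s-1},i_s,i_{s+1})=(j,c,w)$. The nodes of $\pi$ are ordered as
\[
c\prec i_0\prec\dots\prec i_{s-1}\prec i_{s+1}\prec\dots\prec i_r.
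\]
They are therefore distinct. Also $cRj$ by Lemma \ref{lem:order}, so $\pi$ is a route.

We now list each node's parents on $\pi$, using that MAPs have no shortcuts. The node $c$ has none. For $1\le h\le s-1$, the parents of $i_h$ are $i_{h-1}$ and $c$. Those of $w$ are $j$ and $c$, by the choice of $j$. For $h\ge s+2$, they are $i_{h-1}$ and possibly $j$, because any of $i_0,\dots,i_{s-1}$ that is a parent of $i_h$ is a parent of $w$ by Lemma \ref{lem:order}. Only for $w$ are two of these parents consecutive on $\pi$. So \eqref{eq:cond} gives
\begin{align*}
g_s&=0,\\
g_{s-1}&=\theta_{s-1}Y_{s-2}+\theta_sY_s\qquad\text{(if }s\ge2\text{)},\\
g_{s+1}&=\frac{\theta_{s+1}Y_s}{1+\theta_sY_{s-1}Y_s}=\frac{\theta_{s+1}(Y_s-\theta_sY_{s-1})}{1-\theta_s^2},
\end{align*}
and $g_h=\theta_hY_{h-1}$ for all other $h\ge1$. Thus $\mu_s=0$ and $\mu_{s-1}=\theta_1\cdots\theta_{s-1}z_0$. It follows that $\mu_{s+1}=-\theta_1\cdots\theta_{s+1}z_0/(1-\theta_s^2)$, and so $\mu_r=-\theta_1\cdots\theta_rz_0/(1-\theta_s^2)$.
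\end{proof}

Suppose that $(R,u,y)$ and $(R',u',y')$ are both SCRs of $\rho$, and use primes for objects defined from the second. By \eqref{eq:sign}, $D_R(p)$ and $D_{R'}(p)$ have the same sign for every $p$. Let $\pi$ be the test route of an $R$-MAP, and set every $\theta_h$ to $1/(2r)$. By Lemma \ref{lem:pairs}, negating any one $\theta_h$ reverses the sign of $D_R(p^\pi_\theta)$, which is nonzero. It therefore also changes $D_{R'}(p^\pi_\theta)$.

\smallskip
\emph{Step 1: $y'=y$.} Negating $\theta_r$ only swaps the names of the two values of $Z_y$. Under any DAG, this leaves the predicted distribution of every other variable unchanged. Since it changes $D_{R'}$, we have $y'=y$.

\smallskip
\emph{Step 2: the test route of every $R$-MAP is an $R'$-route.} By \eqref{eq:do}, $D_{R'}$ depends only on the marginals on the sets $R'(i)\cup\{i\}$ with $i\in V'$. Since it depends on $\theta_h$, one of these sets contains both $i_{h-1}$ and $i_h$. The two nodes therefore lie in $V'$, and they are adjacent in $R'$ by perfection. In particular, every $R$-MAP is an $R'$-route.

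\smallskip
\emph{Step 3: every $R$-MAP $P$ meets $C'\cup\{0\}$.} We may assume that $P$ starts at a confounder. Its test route $\pi$ consists of part of an $R$-MAP $P_0$ from $0$, followed by $P$. By Step 2, $\pi$ and $P_0$ are routes for both DAGs. By Lemma \ref{lem:chain}, each of them meets $C$ if and only if it meets $C'$. Now $\pi$ meets $C$ and $P_0$ does not. So $\pi$ meets $C'$ and $P_0$ does not, which means that $P$ meets $C'$.

\smallskip
\emph{Step 4: the MAPs and confounders coincide.} By Steps 2 and 3 and Lemma \ref{lem:routes}(ii), every $R$-MAP $P$ has an $R'$-MAP $P'$ as a subsequence. By symmetry, $P'$ has an $R$-MAP $P''$ as a subsequence. Only the first node of $P$ lies in $C\cup\{0\}$, and $P$ has no shortcuts, so $P''=P$. Hence $P=P'$ is an $R'$-MAP. By symmetry again, the two DAGs have the same MAPs. Finally, by (F3) and Lemma \ref{lem:routes}(ii), the confounders of either DAG are the nodes other than $0$ that start a MAP. So $C=C'$. \qed

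\begin{thebibliography}{14}

\bibitem[Ambuehl et~al.(2026)]{ABT}
Sandro Ambuehl, Rahul Bhui, and Heidi C. Thysen.
\newblock Mental models of causal structure in economics and psychology.
\newblock arXiv:2603.29070, 2026.

\bibitem[Asmussen and Edwards(1983)]{AE}
S{\o}ren Asmussen and David Edwards.
\newblock Collapsibility and response variables in contingency tables.
\newblock \emph{Biometrika}, 70(3):567--578, 1983.

\bibitem[Bahadur(1961)]{Bahadur}
R.~R. Bahadur.
\newblock A representation of the joint distribution of responses to $n$ dichotomous items.
\newblock In H.~Solomon, editor, \emph{Studies in Item Analysis and Prediction}. Stanford University Press, 1961.

\bibitem[Bang-Jensen et~al.(1993)]{BHP}
J{\o}rgen Bang-Jensen, Jing Huang, and Erich Prisner.
\newblock In-tournament digraphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 59(2):267--287, 1993.

\bibitem[Eliaz and Spiegler(2020)]{ES}
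Kfir Eliaz and Ran Spiegler.
\newblock A model of competing narratives.
\newblock \emph{American Economic Review}, 110(12):3786--3816, 2020.

\bibitem[Eliaz et~al.(2021)]{ESW}
Kfir Eliaz, Ran Spiegler, and Yair Weiss.
\newblock Cheating with models.
\newblock \emph{American Economic Review: Insights}, 3(4):417--434, 2021.

\bibitem[Ellis and Thysen(2024)]{ET}
Andrew Ellis and Heidi Christina Thysen.
\newblock Subjective causality in choice.
\newblock arXiv:2106.05957, version of May 2024 (first posted June 2021).

\bibitem[Olariu(1991)]{Olariu}
Stephan Olariu.
\newblock An optimal greedy heuristic to color interval graphs.
\newblock \emph{Information Processing Letters}, 37(1):21--25, 1991.

\bibitem[Pearl(1995)]{Pearl1995}
Judea Pearl.
\newblock Causal diagrams for empirical research.
\newblock \emph{Biometrika}, 82(4):669--688, 1995.

\bibitem[Ramalingam and Pandu Rangan(1988)]{RP}
G.~Ramalingam and C.~Pandu Rangan.
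\newblock A unified approach to domination problems on interval graphs.
\newblock \emph{Information Processing Letters}, 27(5):271--274, 1988.

\bibitem[Schumacher and Thysen(2022)]{ST}
Heiner Schumacher and Heidi Christina Thysen.
\newblock Equilibrium contracts and boundedly rational expectations.
\newblock \emph{Theoretical Economics}, 17(1):371--414, 2022.

\bibitem[Spiegler(2016)]{Spiegler2016}
Ran Spiegler.
\newblock Bayesian networks and boundedly rational expectations.
\newblock \emph{Quarterly Journal of Economics}, 131(3):1243--1290, 2016.

\bibitem[Spiegler(2017)]{Spiegler2017}
Ran Spiegler.
\newblock ``Data monkeys'': A procedural model of extrapolation from partial statistics.
\newblock \emph{Review of Economic Studies}, 84(4):1818--1841, 2017.

\bibitem[Verma and Pearl(1991)]{VP}
T.~S. Verma and Judea Pearl.
\newblock Equivalence and synthesis of causal models.
\newblock Technical report, 1991.

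\end{thebibliography}
\end{document}
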